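\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hv}{\mathcal{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\uord}{\overline{\mathbf{ord}}}
\DeclareMathOperator{\spann}{span}

\begin{document}

\title[Kolmogorov diameters without adaptive partitions]
{Kolmogorov diameters and $L^q$-spectra without adaptive partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kesseb\"ohmer and Niemann bounded the approximation order of the Sobolev
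unit sphere in $L^q_\nu$ in terms of the $L^q$-spectrum of the Borel
measure $\nu$. We give a short, self-contained proof of their theorem which
uses no adaptive partition. A function is expanded along the uniform dyadic
grids, and in generation $n$ only the $\lfloor N/n^2\rfloor$ cubes of
largest mass are retained. The dimension of the approximating space is then
known in advance, and the theorem becomes the root test for the series of
errors. The approximation is linear and does not depend on the
integrability exponents. The eigenvalue bound for polyharmonic operators
follows at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

We first fix the notation. Let $\ell,m\in\N$, let $\Q:=(0,1]^m$, and denote
Lebesgue measure by $\Lambda$. For a cube $Q\subset\Q$, the Sobolev space
$W_p^\ell(Q)$ consists of the functions whose weak derivatives $D^ku$,
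$|k|\le\ell$, belong to $L^p(Q)$. We write
\[
|\nabla_\ell u|:=\Bigl(\sum_{|k|=\ell}|D^ku|^2\Bigr)^{1/2},\qquad
\|u\|_{L^{\ell,p}(Q)}:=\Bigl(\int_Q|\nabla_\ell u|^p\dd\Lambda\Bigr)^{1/p},
\]
and $\mathscr SW_p^\ell$ stands for the unit sphere of
$W_p^\ell:=W_p^\ell(\Q)$ in the norm
$\|u\|_{L^p(\Q)}+\|u\|_{L^{\ell,p}(\Q)}$. Our standing assumption is
\begin{equation}\label{eq:standing}
1\le p\le q<\infty,\qquad \sigma:=\ell-m/p>0,
\end{equation}
and we put $\varrho:=q\sigma$. We take two textbook facts for granted
\cite[Chapters 3 and 4]{AF}. Each $u\in W_p^\ell(Q)$ has a representative
that is continuous on $\overline Q$, and we always work with it. Moreover,
$u$ can be approximated by functions in $\mathcal C^\infty(\overline Q)$ so
that all derivatives of order at most $\ell$ converge in $L^p(Q)$.

Let $\nu$ be a non-zero finite Borel measure on $\Q$. The \emph{Kolmogorov
$n$-diameter} and the \emph{upper approximation order} of a set
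$K\subset L^q_\nu$ are
\[
d_n(K,L^q_\nu):=\inf_{\dim V\le n}\,\sup_{u\in K}\,\inf_{v\in V}
\|u-v\|_{L^q_\nu},\qquad
\uord(K,L^q_\nu):=\limsup_{n\to\infty}\frac{\log d_n(K,L^q_\nu)}{\log n},
\]
where $V$ runs through the subspaces of $L^q_\nu$. Birman and Solomjak
\cite{BS} proved that
\begin{equation}\label{eq:BS}
d_n(\mathscr SW_p^\ell,L^q_\nu)=O\bigl(n^{-(\ell/m-1/p+1/q)}\bigr),
\end{equation}
and Borzov \cite{Bo} replaced $O$ by $o$ for singular measures.
Kesseb\"ohmer and Niemann \cite{KN} found an exponent that takes the
distribution of mass into account. For $n\ge0$ let $\D_n$ be the partition
of $\Q$ into $2^{mn}$ half-open dyadic cubes of side length $2^{-n}$. The
\emph{$L^q$-spectrum} of $\nu$ is defined, for $s>0$, by
\[
\beta_\nu(s):=\limsup_{n\to\infty}\beta_n^\nu(s),\qquad
\beta_n^\nu(s):=\frac1n\log_2\sum_{Q\in\D_n}\nu(Q)^s .
\]
For $b>0$ we set
\[
s_b:=\inf\{s>0:\beta_\nu(s)\le bs\},
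\]
which lies in $[0,1]$ because $\beta_\nu(1)=0$. We use the conventions
$\log0=-\infty$ and $-1/0=-\infty$. The following is
\cite[Theorem 1.1]{KN}, where it is stated for $p>1$.

\begin{thm}\label{thm:main}
Under \eqref{eq:standing},
\[
\uord(\mathscr SW_p^\ell,L^q_\nu)\le-\frac1{q\,s_\varrho}.
\]
\end{thm}

The purpose of this note is to give a simpler proof. It yields the
following explicit inequality, in which $\kappa$ denotes the dimension of
the space of polynomials of degree less than $\ell$ in $m$ variables.

\begin{thm}\label{thm:explicit}
For each $N\in\N$ there is a linear operator $A_N$ of rank at most
$2\kappa N$, given by a formula that involves only $\nu$, $\ell$ and $N$,
with the following property. For all $p,q$ as in \eqref{eq:standing}, all
$s>s_\varrho$ and all $u\in W_p^\ell$,
\[
\|u-A_Nu\|_{L^q_\nu}\le C\,\Sigma(s)\,N^{-1/(qs)}\,\|u\|_{L^{\ell,p}(\Q)},
\]
where $C$ depends only on $\ell,m,p,q$, and
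\begin{equation}\label{eq:Sigma}
\Sigma(s):=\sum_{n=1}^\infty
\Bigl(n^2\,2^{n(\beta_n^\nu(s)-\varrho s)}\Bigr)^{1/(qs)}<\infty .
\end{equation}
\end{thm}

\begin{rem}\label{rem:comparison}
The earlier proofs known to us all rest on an adaptive partition. In
\cite[Section 2]{KN}, dyadic cubes are subdivided until
$\nu(Q)\Lambda(Q)^{\varrho/m}$ falls below a threshold $t$. The counting
problem for such partitions is treated abstractly in \cite{KNad}.
Kesseb\"ohmer and Wiegmann \cite{KW} combine the same partitions with
Ka\v sin's method and determine the upper order for all $p$ and $q$ with
$\sigma>0$, for measures supported in the open cube. By their result,
Theorem~\ref{thm:main} is sharp for these measures if $p=q$ or $q\le2$.

Even in its most economical form, that route has to show that the
subdivision ends in a finite partition, compare the number of its cells
with the number of subdivided cubes, estimate the latter in terms of $t$,
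and invert this estimate to pass from $t$ to the dimension. None of these
steps occurs below. We prescribe the number of cubes in each generation, so
there is no threshold, no stopping rule and no counting problem. The
selected cubes need not form a partition or a tree, and the choice in one
generation is unrelated to the choice in any other. What we use instead is
a telescoping sum. As a by-product, one sequence of operators serves all
$p$ and $q$, whereas the adaptive partitions depend on $\varrho$.

The price is the factor $n^2$ in \eqref{eq:Sigma}. It has no effect on
approximation orders, but we do not recover endpoint estimates such as
\eqref{eq:BS}.
\end{rem}

\begin{rem}
The individual tools are classical. Distributing the available dimension
over the levels of a dyadic expansion is the idea of Ma\u\i orov's
discretisation method \cite{Ma}. Triebel \cite[Chapter 7]{Tr} uses
expansions on uniform grids to estimate approximation numbers of traces on
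isotropic Radon measures. Birg\'e and Massart \cite{BM} keep a prescribed
number of the largest wavelet coefficients of a function on each level; we
rank by the measure rather than by the function, which makes the scheme
linear. The inequality behind Lemma~\ref{lem:light} is the usual bound for
a decreasing rearrangement. Lemma~\ref{lem:local} is a version of
\cite[Lemma 3.1]{BS}, which we prove by averaging Taylor polynomials as in
\cite{DS}. What we add is the observation that these tools make the
adaptive partitions unnecessary in Theorem~\ref{thm:main}.
\end{rem}

In Section~\ref{sec:heavy} we select the cubes, without reference to any
function. In Section~\ref{sec:expansion} we expand a Sobolev function,
without reference to the measure. The two are put together in
Section~\ref{sec:proof}, and Section~\ref{sec:poly} contains the
application to polyharmonic operators.

\section{Heavy cubes and the \texorpdfstring{$L^q$}{Lq}-spectrum}
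\label{sec:heavy}

Fix $N\in\N$. For $n\ge1$, list the cubes of $\D_n$ in order of decreasing
$\nu$-mass, breaking ties arbitrarily. Let $\Hv_n$ consist of the first
$\lfloor N/n^2\rfloor$ of them, or of all of them if there are fewer. We
call these cubes \emph{heavy} and set
\[
V_N:=\spann\Bigl\{x^k\one_Q:\ |k|<\ell,\
Q\in\{\Q\}\cup\bigcup_{n\ge1}\Hv_n\Bigr\}.
\]
Since $\sum_{n\ge1}n^{-2}<2$, there are fewer than $2N$ heavy cubes. Hence
\begin{equation}\label{eq:dim}
\dim V_N\le2\kappa N .
\end{equation}

\begin{lem}\label{lem:light}
For $s>0$, $n\ge1$ and $Q\in\D_n\setminus\Hv_n$,
\[
\nu(Q)\le\bigl(n^2\,2^{n\beta_n^\nu(s)}/N\bigr)^{1/s}.
\]
\end{lem}

\begin{proof}
The family $\Hv_n\cup\{Q\}$ has $\lfloor N/n^2\rfloor+1>N/n^2$ members,
each of mass at least $\nu(Q)$. Thus
$(N/n^2)\,\nu(Q)^s\le\sum_{R\in\D_n}\nu(R)^s=2^{n\beta_n^\nu(s)}$.
\end{proof}

\begin{lem}\label{lem:root}
The series $\Sigma(s)$ converges for every $s>s_\varrho$.
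\end{lem}

\begin{proof}
Choose $s'\in(0,s)$ with $\beta_\nu(s')\le\varrho s'$. Since
$\nu(Q)^s\le\nu(\Q)^{s-s'}\nu(Q)^{s'}$, we have
$\beta_\nu(s)\le\beta_\nu(s')<\varrho s$. The upper limit of the $n$-th
root of the $n$-th term of $\Sigma(s)$ is therefore
$2^{(\beta_\nu(s)-\varrho s)/(qs)}<1$, and the root test applies.
\end{proof}

\section{Approximation order}

\subsection{Piecewise polynomial expansions on the uniform grids}
\label{sec:expansion}

For a dyadic cube $Q$ and $u\in W_p^\ell$, let
\[
P_Qu(x):=\frac1{\Lambda(Q)}\int_Q\sum_{|k|<\ell}
\frac{D^ku(y)}{k!}(x-y)^k\dd\Lambda(y).
\]
This is a polynomial of degree less than $\ell$ which depends linearly on
$u$.

\begin{lem}\label{lem:local}
If $Q$ has side length $h$, then
\[
\sup_Q|u-P_Qu|\le C_1h^\sigma\|u\|_{L^{\ell,p}(Q)},\qquad
C_1:=\frac{m^\ell}{(\ell-1)!\,\sigma}.
\]
\end{lem}

\begin{proof}
Suppose first that $u\in\mathcal C^\infty(\overline Q)$, and let
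$x,y\in Q$. Taylor's formula with integral remainder and the inequality
$\sum_{|k|=\ell}|(x-y)^k|/k!\le(mh)^\ell/\ell!$ give
\[
\Bigl|u(x)-\sum_{|k|<\ell}\frac{D^ku(y)}{k!}(x-y)^k\Bigr|
\le\frac{(mh)^\ell}{(\ell-1)!}\int_0^1\tau^{\ell-1}
|\nabla_\ell u|\bigl(x+\tau(y-x)\bigr)\dd\tau .
\]
Now average over $y\in Q$. The point $x+\tau(y-x)$ ranges over a subcube of
$Q$ of side length $\tau h$. By H\"older's inequality, the mean of
$|\nabla_\ell u|$ over this subcube is at most
$(\tau h)^{-m/p}\|u\|_{L^{\ell,p}(Q)}$. As
$\int_0^1\tau^{\ell-1-m/p}\dd\tau=1/\sigma$, the claim follows. For general
$u$, smooth approximation gives the bound almost everywhere on $Q$, and
continuity gives it everywhere.
\end{proof}

Put $P_nu:=\sum_{Q\in\D_n}\one_QP_Qu$ for $n\ge0$, and
$\Delta_nu:=P_nu-P_{n-1}u$ for $n\ge1$. On each cube of $\D_n$, the
function $\Delta_nu$ is a polynomial of degree less than $\ell$.

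\begin{lem}\label{lem:expansion}
We have $u=P_0u+\sum_{n\ge1}\Delta_nu$ uniformly on $\Q$, and
\[
\Bigl(\sum_{Q\in\D_n}\sup_Q|\Delta_nu|^q\Bigr)^{1/q}
\le C_2\,2^{-n\sigma}\|u\|_{L^{\ell,p}(\Q)},\qquad
C_2:=2^{1+\sigma+m/q}C_1 .
\]
\end{lem}

\begin{proof}
The partial sums of the series are the $P_nu$, which tend to $u$ uniformly
by Lemma~\ref{lem:local}. If $Q\in\D_n$ lies in $R\in\D_{n-1}$, the same
lemma gives
\[
\sup_Q|\Delta_nu|\le\sup_Q|u-P_Qu|+\sup_R|u-P_Ru|
\le2C_1\,2^{-(n-1)\sigma}\|u\|_{L^{\ell,p}(R)} .
\]
Take $q$-th powers and sum over $Q$. Each $R$ occurs $2^m$ times, and
$q\ge p$ implies
\[
\sum_{R\in\D_{n-1}}\|u\|_{L^{\ell,p}(R)}^q
\le\Bigl(\sum_{R\in\D_{n-1}}\|u\|_{L^{\ell,p}(R)}^p\Bigr)^{q/p}
=\|u\|_{L^{\ell,p}(\Q)}^q.\qedhere
\]
\end{proof}

\subsection{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
We keep those terms of the expansion which live on heavy cubes:
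\[
A_Nu:=P_0u+\sum_{n\ge1}\sum_{Q\in\Hv_n}\one_Q\,\Delta_nu\ \in V_N .
\]
This is a finite sum, and $A_N$ has rank at most $2\kappa N$ by
\eqref{eq:dim}. By Lemma~\ref{lem:expansion}, $u-A_Nu$ is the uniformly
convergent series $\sum_{n\ge1}\sum_{Q\in\D_n\setminus\Hv_n}
\one_Q\Delta_nu$. The triangle inequality in $n$, followed by
Lemmas~\ref{lem:light} and~\ref{lem:expansion}, yields
\begin{align*}
\|u-A_Nu\|_{L^q_\nu}
&\le\sum_{n\ge1}\Bigl(\sum_{Q\in\D_n\setminus\Hv_n}
\nu(Q)\sup_Q|\Delta_nu|^q\Bigr)^{1/q}\\
&\le\sum_{n\ge1}\bigl(n^2\,2^{n\beta_n^\nu(s)}/N\bigr)^{1/(qs)}\,
C_2\,2^{-n\sigma}\|u\|_{L^{\ell,p}(\Q)}\\
&=C_2\,\Sigma(s)\,N^{-1/(qs)}\|u\|_{L^{\ell,p}(\Q)},
\end{align*}
where the last step uses $\sigma=\varrho/q$. The constant $\Sigma(s)$ is
finite by Lemma~\ref{lem:root}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s>s_\varrho$. Theorem~\ref{thm:explicit} with
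$N=\lfloor n/(2\kappa)\rfloor$ shows that
$d_n(\mathscr SW_p^\ell,L^q_\nu)=O(n^{-1/(qs)})$. Hence the upper
approximation order is at most $-1/(qs)$. Now let
$s\searrow s_\varrho$; this also covers the case $s_\varrho=0$.
\end{proof}

\section{Application to polyharmonic operators}\label{sec:poly}

Let $p=q=2$ and $2\ell>m$, so that $\varrho=2\ell-m$, and let $\nu$ be a
non-zero finite Borel measure on $(0,1)^m$. Denote by $H_0^\ell$ the
closure of $\mathcal C_c^\infty((0,1)^m)$ in $W_2^\ell$, regarded as a
Hilbert space with norm $\|\cdot\|_{L^{\ell,2}(\Q)}$. The quadratic form
$u\mapsto\int u^2\dd\nu$ defines a compact non-negative operator $T_\nu$
on $H_0^\ell$. Let $\lambda_1^\nu\ge\lambda_2^\nu\ge\dots\ge0$ be its
eigenvalues, as given by the min-max principle. We recover the bound in
terms of the $L^q$-spectrum from \cite[Theorem 4.3]{KN}.

\begin{cor}
We have
\[
\limsup_{n\to\infty}\frac{\log\lambda_n^\nu}{\log n}
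\le-\frac1{s_{2\ell-m}}.
\]
\end{cor}

\begin{proof}
Let $s>s_{2\ell-m}$. The kernel of $A_N$ in $H_0^\ell$ is a closed subspace
of codimension at most $2\kappa N$. On this subspace,
Theorem~\ref{thm:explicit} gives
\[
\int u^2\dd\nu\le C_2^2\,\Sigma(s)^2N^{-1/s}\|u\|_{L^{\ell,2}(\Q)}^2 .
\]
By the min-max principle,
$\lambda_{2\kappa N+1}^\nu\le C_2^2\,\Sigma(s)^2N^{-1/s}$. Since the
eigenvalues are non-increasing, $\lambda_n^\nu=O(n^{-1/s})$, and we let
$s\searrow s_{2\ell-m}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF}
R.~A. Adams and J.~J.~F. Fournier,
\emph{Sobolev Spaces}, 2nd ed., Academic Press, 2003.

\bibitem{BM}
L.~Birg\'e and P.~Massart,
An adaptive compression algorithm in Besov spaces,
\emph{Constr. Approx.} \textbf{16} (2000), 1--36.

\bibitem{BS}
M.~\v S. Birman and M.~Z. Solomjak,
Piecewise polynomial approximations of functions of the classes
$W_p^\alpha$,
\emph{Mat. Sb.} \textbf{73} (1967), 331--355.

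\bibitem{Bo}
V.~V. Borzov,
Quantitative characteristics of singular measures,
in: \emph{Spectral Theory and Wave Processes}, Topics in Mathematical
Physics 4, Consultants Bureau, 1971.

\bibitem{DS}
T.~Dupont and R.~Scott,
Polynomial approximation of functions in Sobolev spaces,
\emph{Math. Comp.} \textbf{34} (1980), 441--463.

\bibitem{KN}
M.~Kesseb\"ohmer and A.~Niemann,
Approximation order of Kolmogorov diameters via $L^q$-spectra and
applications to polyharmonic operators,
\emph{J. Funct. Anal.} \textbf{283} (2022), 109598; arXiv:2107.07932.

\bibitem{KNad}
M.~Kesseb\"ohmer and A.~Niemann,
Exact asymptotic order for generalised adaptive approximations,
arXiv:2312.16644.

\bibitem{KW}
M.~Kesseb\"ohmer and L.~Wiegmann,
Approximation order of Kolmogorov, Gel'fand, and linear widths for Sobolev
embeddings in euclidian measure spaces,
arXiv:2303.01320.

\bibitem{Ma}
V.~E. Ma\u\i orov,
Discretization of the problem of diameters,
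\emph{Uspekhi Mat. Nauk} \textbf{30} (1975), no.~6, 179--180.

\bibitem{Tr}
H.~Triebel,
\emph{Theory of Function Spaces III}, Birkh\"auser, 2006.

\end{thebibliography}

\end{document}
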